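\documentclass[reqno,11pt]{amsart}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}_\Lambda}
\newcommand{\Mo}{\mathcal{M}^0_\Lambda}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}

\title[Vanishing of the positive Kobayashi pseudo-distance]{A short proof of the vanishing of the positive Kobayashi pseudo-distance on moduli spaces of marked hyperkähler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Philippe: on each component of the moduli space of marked hyperkähler manifolds with $b_2 \geqslant 4$, disks with positive Hodge bundle define the zero pseudo-distance, even if their families are required to extend over $\PP^1$. The periods that one such disk can reach from a given period contain an open set, and Mautner's argument forces these open sets to overlap. It is therefore enough to lift curves through very general periods, which requires no information on Kähler cones.
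\end{abstract}

\maketitle

\section{Introduction}

The base of a family of compact complex manifolds often inherits hyperbolicity properties from the Hodge theory of the fibers. For polarized families, this goes back to the curvature computations of Griffiths and Schmid \cite{GriffithsSchmid}. Twistor families show that some hypothesis is needed, since they are non-trivial families of hyperkähler manifolds over $\PP^1$.

The Hodge bundle of a twistor family is negative. This led Philippe to ask whether hyperbolicity is restored when the Hodge bundle is positive \cite[Question 1.1]{Philippe}. He introduced the \textit{positive Kobayashi pseudo-distance} on the moduli space $\M$ of $\Lambda$-marked hyperkähler manifolds, in which only disks tangent to the positive directions of the Hodge bundle are allowed (see Section \ref{sec distance}). He then obtained the following result \cite[Theorems 1.2 and 5.4]{Philippe}, of which this note gives a simpler proof.

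\begin{thm}[$\subset$ Theorem \ref{thm main}]\label{thm intro}
If $\mathrm{rk}(\Lambda) \geqslant 4$, any two points in the same connected component of $\M$ are at distance zero for the positive Kobayashi pseudo-distance. This remains true if one only uses families over the disk that extend to smooth families of hyperkähler manifolds over $\PP^1$.
\end{thm}

The proof in \cite{Philippe}, which is the only earlier one that we know of, has two parts. The first treats the period domain $D$. Its two-dimensional subdomains are described in coordinates, together with their metric and their isometries. Short chains are found in them by estimating the intersection point of two conics, and twistor lines connect the subdomains to one another. The second part lifts these chains to $\M$. The curves may lie in loci where the period map is not injective, so a lifting theorem for arbitrary curves is proved \cite[Theorem 4.1]{Philippe}, extending that of Greb and Schwald for K3 surfaces \cite[Theorem 4.4]{GrebSchwald}. It rests on the MBM classes of Amerik and Verbitsky, on Markman's description of the fibers of the period map by Kähler-type chambers, and on the homogeneity of Hodge loci.

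Our strategy is to work with open sets of periods instead of individual curves. For $p \in D$, let $S_\eps(p)$ be the interior of the set of points $f(\eps)$, where $f : \PP^1 \to D$ is positive on the unit disk and $f(0)=p$. There are three steps.
\begin{itemize}
\item The set $S_\eps(p)$ is non-empty (Lemma \ref{lem open}). This is the only computation.
\item Any two periods are joined by a sequence $p_0, \dots, p_k$, independent of $\eps$, such that consecutive sets $S_\eps(p_i)$ meet (Lemma \ref{lem overlap}). This follows from invariance under $\mathrm{SO}^0(\Lambda_\R)$.
\item A rational curve through a very general period lifts to $\M$, with prescribed value at $0$ (Lemma \ref{lem lift}).
\end{itemize}
The overlaps are open, so they contain very general periods. Two curves that meet at such a period can be lifted, and their lifts meet again because the fiber there is a single point. This gives the chains directly in $\M$. MBM classes, Kähler-type chambers, Hodge loci, two-dimensional subdomains and twistor chains do not appear, and non-separated points need no special treatment. The results on hyperkähler manifolds that we quote are Theorems \ref{thm Torelli} and \ref{thm Markman}, both of which are also used in \cite{Philippe}. We neither use nor reprove the lifting theorem for arbitrary curves.

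Several ideas are borrowed. The conics of Lemma \ref{lem open} are those of \cite[Lemmas 5.5 and 5.6]{Philippe}, allowed here to move in the whole of $D$. A unipotent translate of a conic is used in \cite[Lemma 5.7]{Philippe}, and lifts meeting over a very general period are used in \cite[Lemma 5.10]{Philippe}. The contraction argument in Lemma \ref{lem overlap} is the classical Mautner phenomenon (\cite{Mautner}, see also \cite{BaderGelander}). Lemma \ref{lem lift} is an easy special case of \cite[Theorem 4.1]{Philippe}, and its proof is a short form of the pasting argument of \cite[Lemma 4.5]{GrebSchwald} and \cite[Lemma 4.13]{Philippe}. Our contribution is the use of the open sets $S_\eps(p)$, which replaces the explicit construction of chains and makes this special case sufficient.

\section{Preliminaries}

\subsection{The period domain}

Throughout, $(\Lambda,q)$ is a lattice of signature $(3,n)$ with $n \geqslant 1$, and $q$ is extended bilinearly to $\Lambda_\C$. The \textit{period domain} is the open subset
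\[ D := \{[\sigma] \in \check{D} \mid q(\sigma,\overline{\sigma})>0\} \quad \text{of the quadric} \quad \check{D} := \{[\sigma] \in \PP(\Lambda_\C) \mid q(\sigma,\sigma)=0\}. \]
The tautological line bundle on $D$ has the hermitian metric $q(\sigma,\overline{\sigma})$. Its curvature form is
\[ \omega_D := -i\partial\overline{\partial}\log q(\sigma,\overline{\sigma}), \]
where $\sigma$ is any local holomorphic frame. The connected group $G := \mathrm{SO}^0(\Lambda_\R)$ acts on $D$ by biholomorphisms preserving $\omega_D$. This action is transitive, because $D$ is connected and homogeneous under $\mathrm{O}(\Lambda_\R)$ \cite[Proposition 3.1]{HuybrechtsBourbaki}.

A point of $D$ is \textit{very general} if it lies on none of the countably many hyperplanes $\alpha^\perp$ with $\alpha \in \Lambda \setminus \{0\}$. Very general points are dense by Baire's theorem.

\subsection{Marked hyperkähler manifolds}

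A \textit{hyperkähler manifold} is a simply connected compact Kähler manifold $X$ whose space of holomorphic two-forms is spanned by a symplectic form. A \textit{marking} is an isometry $\varphi : H^2(X,\Z) \to \Lambda$ for the Beauville-Bogomolov form. Isomorphism classes of marked pairs form a complex manifold $\M$, in general not Hausdorff, with period map $\Per(X,\varphi) := \varphi(H^{2,0}(X)) \in D$. We fix a connected component $\Mo$ and from now on restrict $\Per$ to it.

The following statement combines the local Torelli theorem \cite{Beauville}, the surjectivity of the period map \cite[Theorem 8.1]{HuybrechtsBasic} and the global Torelli theorem \cite{Verbitsky}. For this formulation, see \cite[Theorem 1.3]{HuybrechtsBourbaki} and the lines following it.

\begin{thm}[Beauville, Huybrechts, Verbitsky]\label{thm Torelli}
The map $\Per : \Mo \to D$ is a surjective local biholomorphism. Its fiber over a very general point consists of exactly one point.
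\end{thm}

A \textit{marked family} is a smooth proper family $\pi : \mathcal{X} \to B$ of hyperkähler manifolds with an isometric trivialization $\mathrm{R}^2\pi_*\underline{\Z} \simeq \underline{\Lambda}$. It has a holomorphic \textit{moduli map} $m : B \to \M$, whose composition with the period map of $\M$ is the \textit{period map} of the family. The pullback of $\omega_D$ to $B$ is the curvature of the Hodge bundle $\pi_*\Omega^2_{\mathcal{X}/B}$.

\begin{thm}[{Markman \cite[Theorem 1.1]{Markman}}]\label{thm Markman}
There is a marked family over $\M$ whose moduli map is the identity. By pullback, every holomorphic map from a complex manifold to $\M$ is the moduli map of a marked family.
\end{thm}

\section{Rational curves in the period domain}

Let $\Delta \subset \C \subset \PP^1$ be the unit disk.

\begin{df}
A holomorphic map $f : \PP^1 \to D$ is \textit{admissible} if $f^*\omega_D > 0$ at every point of $\Delta$. For $p \in D$ and $0<\eps<1$, we denote by $S_\eps(p)$ the interior in $D$ of the set
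\[ \{ f(\eps) \mid f \text{ is admissible and } f(0)=p \}. \]
\end{df}

Since $G$ permutes admissible maps, one has
\begin{equation}\label{eq equivariance}
g \cdot S_\eps(p) = S_\eps(g \cdot p) \quad \text{for all } g \in G.
\end{equation}

\begin{lem}\label{lem open}
For all $p \in D$ and $0<\eps<1$, the set $S_\eps(p)$ is non-empty.
\end{lem}

\begin{proof}
Write $p=[\sigma]$ with $q(\sigma,\overline{\sigma})=1$. The space $H := \langle \sigma,\overline{\sigma}\rangle^\perp$ is the complexification of a real space $H_\R$ of signature $(1,n)$. The map
\[ E : H \to \check{D}, \quad v \mapsto \left[\sigma + v - \tfrac12 q(v,v)\,\overline{\sigma}\right] \]
is the standard affine chart of the quadric, with image $\{[\tau] \in \check{D} \mid q(\tau,\overline{\sigma}) \neq 0\}$. In particular it is open. For $v \in H$, put $a := -q(v,\overline{v})$ and $b := |q(v,v)|$, and consider the open set
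\[ A := \{ v \in H \mid b^2 < a < b \}. \]
It is non-empty: if $e_+,e_- \in H_\R$ are orthogonal with squares $1$ and $-1$, then $v=(ie_+ + 2e_-)/3$ has $a=1/3$ and $b=5/9$.

Let $v \in A$ and $f(t) := E(tv)$. As $b \neq 0$, this map extends to $\PP^1$ with $f(\infty)=[\overline{\sigma}] \in D$. With $s:=|t|^2$, the vector $\tau = \sigma+tv-\frac12 t^2 q(v,v)\overline{\sigma}$ representing $f(t)$ satisfies
\[ q(\tau,\overline{\tau}) = N(s) := 1 - as + \tfrac14 b^2s^2 = \left(1-\tfrac12 bs\right)^2 + (b-a)s > 0. \]
Hence $f(\PP^1) \subset D$. Moreover,
\[ f^*\omega_D = -\left(\frac{sN'}{N}\right)' i\,dt \wedge d\overline{t} = \frac{a - b^2 s + \frac14 ab^2s^2}{N^2}\; i\,dt \wedge d\overline{t}, \]
which is positive for $s<1$ because $a>b^2$. Thus $f$ is admissible, with $f(0)=p$ and $f(\eps)=E(\eps v)$. It follows that $S_\eps(p)$ contains the non-empty open set $E(\eps A)$.
\end{proof}

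\begin{lem}\label{lem overlap}
Let $p,p' \in D$. There exist $k \geqslant 1$ and points $p=p_0,p_1,\dots,p_k=p'$ of $D$ such that
\[ S_\eps(p_{i-1}) \cap S_\eps(p_i) \neq \emptyset \quad \text{for all } 1 \leqslant i \leqslant k \text{ and all } 0<\eps<1. \]
\end{lem}

\begin{proof}
The orthogonal of $p$ in $\Lambda_\R$ has signature $(1,n)$, so it contains isotropic vectors $\eta_+,\eta_-$ with $q(\eta_+,\eta_-)=1$. For $\lambda>0$, let $\gamma_\lambda \in G$ multiply $\eta_\pm$ by $\lambda^{\pm 1}$ and act as the identity on $W := \langle \eta_+,\eta_- \rangle^\perp \subset \Lambda_\R$. It fixes $p$. The Lie algebra $\g \simeq \bigwedge^2 \Lambda_\R$ of $G$ splits as $\g_- \oplus \g_0 \oplus \g_+$, where $\mathrm{Ad}(\gamma_\lambda)$ acts by $\lambda^{\pm1}$ on $\g_\pm = \eta_\pm \wedge W$ and trivially on $\g_0$. The subalgebra generated by $\g_+$ and $\g_-$ is normalized by $\g_0$, so it is a non-zero ideal. As $\g = \mathfrak{so}(3,n)$ is a simple real Lie algebra and $G$ is connected, the group $G$ is generated by $U := \exp(\g_+) \cup \exp(\g_-)$.

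The set $S := S_\eps(p)$ is open, non-empty by Lemma \ref{lem open}, and invariant under every $\gamma_\lambda$ by \eqref{eq equivariance}. For $u=\exp(Y)$ with $Y \in \g_\pm$, one therefore has
\[ \gamma_\lambda (S \cap uS) = S \cap \gamma_\lambda u \gamma_\lambda^{-1} S = S \cap \exp(\lambda^{\pm1}Y)S. \]
The last set is non-empty when $\lambda^{\pm 1}$ is small, since $\exp(\lambda^{\pm 1}Y)$ then moves a given point of $S$ within $S$. Hence $S \cap uS \neq \emptyset$ for all $u \in U$.

By transitivity, $p'=u_1 \cdots u_k \cdot p$ for some $k \geqslant 1$ and $u_i \in U$. The points $p_i := u_1 \cdots u_i \cdot p$ do not depend on $\eps$, and \eqref{eq equivariance} gives
\[ S_\eps(p_{i-1}) \cap S_\eps(p_i) = u_1 \cdots u_{i-1}(S \cap u_iS) \neq \emptyset. \qedhere \]
\end{proof}

\section{Families through a very general period}

\begin{lem}\label{lem lift}
Let $f : \PP^1 \to D$ be a holomorphic map whose image contains a very general point, and let $x \in \Mo$ satisfy $\Per(x)=f(0)$. There is a marked family over $\PP^1$ whose moduli map $\widetilde{f} : \PP^1 \to \Mo$ satisfies $\Per \circ \widetilde{f}=f$ and $\widetilde{f}(0)=x$.
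\end{lem}

\begin{proof}
For $\alpha \in \Lambda \setminus \{0\}$, the analytic set $f^{-1}(\alpha^\perp)$ is not all of $\PP^1$, so it is finite. The union $Z$ of these sets is countable. By Theorem \ref{thm Torelli}, every point of $\PP^1$ is the center of a round open disk on whose closure $f$ has a continuous lift to $\Mo$, with any prescribed value over the center. Discarding countably many radii, we can take the boundary circle disjoint from $Z$.

Cover $\PP^1$ by finitely many such disks $V_0,\dots,V_l$, with lifts $m_i : \overline{V_i} \to \Mo$, where $V_0$ is centered at $0$ and $m_0(0)=x$. The closed sets
\[ F_i := \overline{V_i} \setminus (V_0 \cup \dots \cup V_{i-1}) \]
cover $\PP^1$. If $j<i$ and $t \in F_i \cap F_j$, then $t \in \partial V_j$. So $f(t)$ is very general, and $m_i(t)=m_j(t)$ by Theorem \ref{thm Torelli}. The maps $m_i|_{F_i}$ thus paste to a continuous lift $\widetilde{f}$ with $\widetilde{f}(0)=x$; pasting along a finite closed cover does not require a Hausdorff target. This lift is holomorphic because $\Per$ is a local biholomorphism, and Theorem \ref{thm Markman} provides the family.
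\end{proof}

\section{The positive Kobayashi pseudo-distance}\label{sec distance}

\subsection{Definition}

Let $\delta$ be the Poincaré distance on $\Delta$.

\begin{df}[{\cite[Definitions 5.1 and 5.2]{Philippe}}]
A \textit{positive disk} in $\M$ is the moduli map $m : \Delta \to \M$ of a marked family whose period map is non-constant and has all its tangent lines positive for $\omega_D$. The \textit{positive Kobayashi pseudo-distance} $d^+$ is the largest pseudo-distance on $\M$, with values in $[0,+\infty]$, such that $d^+(m(t),m(t')) \leqslant \delta(t,t')$ for every positive disk $m$ and all $t,t' \in \Delta$.
\end{df}

We write $d^+_{\PP^1}$ for the pseudo-distance defined in the same way using only the positive disks whose family is the restriction of a marked family over $\PP^1$. Clearly $d^+ \leqslant d^+_{\PP^1}$, and both are infinite between distinct connected components.

\subsection{Vanishing}

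\begin{thm}\label{thm main}
Suppose that $\mathrm{rk}(\Lambda) \geqslant 4$. For all $x,y \in \Mo$, one has $d^+(x,y)=d^+_{\PP^1}(x,y)=0$.
\end{thm}

\begin{proof}
Let $p_0,\dots,p_k$ be given by Lemma \ref{lem overlap} for $p=\Per(x)$ and $p'=\Per(y)$. Choose $x_i \in \Mo$ over $p_i$, with $x_0=x$ and $x_k=y$.

Fix $0<\eps<1$ and $1 \leqslant i \leqslant k$. The non-empty open set $S_\eps(p_{i-1}) \cap S_\eps(p_i)$ contains a very general point $r$. So there are admissible maps $f,h : \PP^1 \to D$ with
\[ f(0)=p_{i-1}, \qquad h(0)=p_i, \qquad f(\eps)=h(\eps)=r. \]
By Lemma \ref{lem lift}, they lift to moduli maps $\widetilde{f},\widetilde{h} : \PP^1 \to \Mo$ of marked families, with $\widetilde{f}(0)=x_{i-1}$ and $\widetilde{h}(0)=x_i$. The restrictions of these lifts to $\Delta$ are positive disks. Since $r$ has only one preimage in $\Mo$, one has $\widetilde{f}(\eps)=\widetilde{h}(\eps)$, and hence $d^+_{\PP^1}(x_{i-1},x_i) \leqslant 2\delta(0,\eps)$. Summing over $i$ gives
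\[ d^+(x,y) \leqslant d^+_{\PP^1}(x,y) \leqslant 2k\,\delta(0,\eps). \]
As $k$ does not depend on $\eps$, the result follows by letting $\eps$ tend to $0$.
\end{proof}

\end{document}
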